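\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Minkowski inequality for the Horowitz-Myers geon]
{The Minkowski inequality for the Horowitz-Myers geon in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Minkowski type inequality, with rigidity, for every bounded smooth domain in the Horowitz-Myers geon of any dimension $n\geq 3$. It implies that the inequality of Alaee and Hung, known in dimensions three and four under convexity and symmetry assumptions, holds for every mean convex hypersurface enclosing the central torus. A second version allows the mean curvature to change sign and contains both theorems of Alaee and Hung.
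\end{abstract}
\maketitle

\section{Introduction}
Minkowski's inequality bounds the total mean curvature of a closed convex hypersurface $\Sigma\subset\R^n$ from below:
\begin{equation}\label{minko}
\int_\Sigma H\geq (n-1)|\mathbb{S}^{n-1}|^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}}.
\end{equation}
Inverse mean curvature flow extends \eqref{minko} to mean convex star-shaped hypersurfaces \cite{GuanLi} and, in its weak form \cite{HI}, to outward minimizing ones. All mean convex domains in $\R^3$ were recently treated by Li and Li \cite{LiLi} and by Fogagnolo and Mazzieri \cite{FM}. In a static manifold the mean curvature is weighted by the static potential. Sharp inequalities of this kind are known in the Anti-de Sitter-Schwarzschild space \cite{BHW}, the Schwarzschild space \cite{Wei}, asymptotically flat static manifolds \cite{McC} and the hyperbolic space \cite{BHW,Harvie}.

This paper concerns a static manifold with toroidal infinity. For $n\geq3$, the \emph{Horowitz-Myers geon} \cite{HM} is $M=\R^2\times T^{n-2}$ with metric and potential
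\begin{equation}\label{metric}
g=ds^2+\phi'(s)^2d\xi^2+\phi(s)^2\sum_{i=3}^n(d\theta^i)^2,\qquad \phi(s)=\cosh^{2/n}\Big(\frac{ns}2\Big).
\end{equation}
Here $(s,n\xi/2)$ are polar coordinates on $\R^2$, and $\theta^i$ has period $a_i>0$. The static equations and the mass are
\begin{equation}\label{static}
\nabla^2\phi=\phi(\Ric_g+ng),\qquad \Delta_g\phi=n\phi,\qquad m=-\frac{4\pi}n\prod_{i=3}^na_i.
\end{equation}
The geon is the extremal space in the positive energy conjecture of Horowitz and Myers, which Brendle and Hung proved for $3\le n\leq 7$ \cite{BH1,BH2}. We write $B_r=\{s<r\}$ and call $T_r=\partial B_r$, $r>0$, a \emph{coordinate torus}.

By a \emph{domain} we mean a nonempty bounded open set $\Omega$ lying locally on one side of its smooth boundary $\Sigma$. Neither $\Omega$ nor $\Sigma$ has to be connected. Let $\nu$ be the outward unit normal, $h$ the second fundamental form, $H$ its trace and $H_+=\max\{H,0\}$. Put
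\begin{equation}\label{def:Q}
Q(\Sigma)=n(n-1)\int_\Omega\phi-\int_\Sigma\phi H,\qquad
Q_+(\Sigma)=n(n-1)\int_\Omega\phi-\int_\Sigma\phi H_+.
\end{equation}
Every coordinate torus has $Q=nm/2$. Alaee and Hung \cite{AH} studied the inequality\footnote{The constant is displayed as $-nm/2$ in \cite{AH}. With the negative mass in \eqref{static}, the constant which matches the equality case stated there is the smaller number $nm/2$.}
\begin{equation}\label{AHineq}
Q(\Sigma)\leq\frac{nm}2=-2\pi\prod_{i=3}^na_i
\end{equation}
for graphs $s=v(\xi,\theta)>0$. Using weighted normal flows, they proved it in two cases:
\begin{enumerate}
\item[(I)] $n=3$, and $\Sigma$ has non-negative second fundamental form with respect to $\phi^2g$;
\item[(II)] $n=4$, $\Sigma$ is invariant under $\partial_\xi$, it has non-negative second fundamental form with respect to $(\phi\phi')^2g$, and $\phi^4\geq1+2/\sqrt3$ on $\Sigma$.
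\end{enumerate}
Xia and Hung \cite{XH} later considered the three dimensional AdS-Melvin space, a charged version of the geon. Their results cover symmetric graphs, small perturbations of coordinate tori, and graphs for which the flow exists for all time.

Our first theorem has no restriction on the dimension and no hypothesis on the domain. Let $\Pi:M\to T^{n-2}$ be the projection, and let $|\Pi(\Omega)|$ be the measure of $\Pi(\Omega)$ with respect to $d\theta^3\cdots d\theta^n$.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $\Omega\subset M$ be any domain, with boundary $\Sigma$. Then
\begin{equation}\label{main}
Q_+(\Sigma)\leq-2\pi|\Pi(\Omega)|.
\end{equation}
Equality holds exactly when $\Sigma$ is a coordinate torus.
\end{theorem}

Conditions (I) and (II) allow $H$ to take negative values, so we also prove a version which retains the negative part of $H$. For a bounded set $U$ of finite perimeter, let
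\[
\cA(U)=\int_{\partial^*U}\phi+n\int_U\phi .
\]
We call $\Omega$ \emph{outward minimizing for $\cA$} if $\cA(\Omega)\leq\cA(U)$ for all such $U\supset\Omega$. Note the sign of the volume term: the corresponding first order condition is only $H+\partial_\nu\log\phi\geq-n$.

\begin{theorem}\label{thm:signed}
Let $n\geq3$ and let $\Omega\subset M$ be a domain which is outward minimizing for $\cA$. Then
\begin{equation}\label{signed}
Q(\Sigma)\leq-2\pi|\Pi(\Omega)|.
\end{equation}
Equality holds exactly when $\Sigma$ is a coordinate torus.
\end{theorem}

We have $\Pi(\Omega)=T^{n-2}$ whenever $\Omega$ contains the central torus $\{s=0\}$ or a torus homotopic to it. This includes all graphs.

\begin{cor}\label{cor:AH}
Let $n\geq3$ and $\Pi(\Omega)=T^{n-2}$. Assume that either
\begin{enumerate}
\item[(a)] $H\geq0$ on $\Sigma$, or
\item[(b)] $M\setminus\Omega$ is smoothly foliated by an expanding family of closed hypersurfaces which starts at $\Sigma$ and satisfies $H+\partial_\nu\log\phi\geq-n$.
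\end{enumerate}
Then \eqref{AHineq} holds, with equality only for coordinate tori. Each of \textup{(I)} and \textup{(II)} implies \textup{(b)}.
\end{cor}

\begin{remark}\label{rem:sharp}
One cannot replace $H_+$ by $H$ in Theorem \ref{thm:main}. In every dimension, $Q$ is unbounded from above on the set of graphs; see Lemma \ref{lem:dents}.
\end{remark}

\begin{remark}\label{rem:flat}
Let $\Omega\subset\R^2\times\R^{n-2}$ be a Euclidean domain. Place $\varepsilon\Omega$ in $M$ using the coordinates $(s\cos\frac{n\xi}2,s\sin\frac{n\xi}2,\theta)$, divide \eqref{main} by $\varepsilon^{n-2}$ and let $\varepsilon\to0$. This gives
\[
\int_{\partial\Omega}H_+\geq2\pi|\Pi(\Omega)|,
\]
where $\Pi$ is now the orthogonal projection to $\R^{n-2}$. For $n=3$ one recovers the non-strict form of Topping's recent sharp diameter estimate for embedded surfaces \cite{Topping}, which Miura \cite{Miura} extended to immersions.
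\end{remark}

In place of a flow, we join $\Sigma$ to a large coordinate torus by a very tall graph $\Gamma$ in the Einstein manifold $(M\times\R,g+\phi^2dt^2)$. The graph solves an elliptic equation which makes its upper half almost scalar flat. A flux identity bounds the total mean curvature of this half from above in terms of $\Sigma$. Slicing by two dimensional planes bounds it from below in terms of $|\Pi(\Omega)|$.

Several ingredients have precedents. Tall graphs approximate a flow in the elliptic regularization of Huisken and Ilmanen \cite{HI}. The flux identity for the Newton tensor goes back to Reilly \cite{Reilly}, and it underlies the mass formulas for graphs in \cite{Lam,DGS,dLG}. Topping's proof \cite{Topping} also enlarges the domain, by means of the mean convex hull, before cutting it with planes. The proof in \cite{BH1} also ends with a weighted inequality on a surface, although that inequality bounds the boundary curvature from the other side.

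Section \ref{sec:graphs} collects identities for graphs. In Section \ref{sec:ineq} we prove \eqref{main} and \eqref{signed}, using an inequality for curves from Section \ref{sec:curves} and an existence result from Section \ref{sec:pde}. Section \ref{sec:equality} treats equality. Corollary \ref{cor:AH} and Remark \ref{rem:sharp} are justified in Appendix \ref{sec:app}.

\section{Geometry of graphs}\label{sec:graphs}
Integrals are taken with respect to the induced Riemannian measures. For $U\subset M$ let $V(U)=\int_U\phi$. By \eqref{static}, a domain $U$ satisfies
\begin{equation}\label{vol}
\int_{\partial U}\partial_\nu\phi=nV(U).
\end{equation}
Let $\lambda=\phi'/\phi=\tanh(ns/2)$. Then $1-\lambda^2=\phi^{-n}$ and $\lambda'=\frac n2(1-\lambda^2)$. In particular $|\nabla\phi|<\phi$. The principal curvatures of a coordinate torus are $\lambda$, with multiplicity $n-2$, and
\[
k_0=\frac{\phi''}{\phi'}=\frac n{2\lambda}-\frac{n-2}2\lambda>0 .
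\]
Setting $G_0=k_0+(n-1)\lambda$, we have
\begin{equation}\label{torus}
G_0=\frac n2\Big(\lambda+\frac1\lambda\Big),\qquad G_0^2=k_0^2+(n-1)\lambda^2+n(n-1).
\end{equation}
From \eqref{vol} and $\phi^n\lambda(k_0-\lambda)=n/2$ we get $Q(T_r)=Q_+(T_r)=-2\pi\prod a_i$. So coordinate tori give equality in \eqref{main} and \eqref{signed}.

Let $N=M\times\R$ with the metric $\hat g=g+\phi^2dt^2$ and connection $\hat\nabla$. Equations \eqref{static} say that $\Ric_{\hat g}=-n\hat g$. The slices $M\times\{t\}$ are totally geodesic and $K=\partial_t$ is a Killing field. The unit field $e=\phi^{-1}K$ satisfies
\begin{equation}\label{nablae}
\hat\nabla_Ye=-\langle Y,e\rangle\nabla\log\phi .
\end{equation}

Let $\Gamma=\{t=u(x)\}$ be the graph of a smooth function on a region of $M$. Define
\[
\rho=\sqrt{1+\phi^2|\nabla u|^2},\qquad X=\frac{\phi\nabla u}\rho,\qquad \hat\nu=X-\rho^{-1}e,\qquad\omega=-\langle K,\hat\nu\rangle=\frac\phi\rho .
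\]
Then $\hat\nu$ is a unit normal of $\Gamma$, the volume element of $\Gamma$ is $\rho\,d\mathrm{vol}_g$, and $|X|^2=1-\rho^{-2}$. We denote by $D$ the connection of $\Gamma$, by $A=\hat\nabla\hat\nu$ its second fundamental form, by $\cH$ the trace of $A$, and by $J=\cH I-A$ the Newton tensor. The tangential parts of $K$ and $e$ satisfy
\[
K^\top=K+\omega\hat\nu=\phi e^\top=\phi^2Dt,\qquad |e^\top|=|X|.
\]

\begin{lemma}\label{lem:identities}
With $\lambda_X=\langle X,\nabla\log\phi\rangle$, we have
\begin{align}
\Div_g(\phi X)&=\phi\cH,\label{id:H}\\
\Div_\Gamma(JK^\top)&=\omega(\cH^2-|A|^2),\label{id:flux}\\
J(K^\top,Dt)&=\Div_\Gamma(\rho^{-1}e^\top)+(1-2\rho^{-2})(\cH-\lambda_X).\label{id:mean}
\end{align}
Suppose $u$ is constant on a hypersurface $S\subset M$ with unit normal $\nu$, and $\partial_\nu u\geq0$ there. Then $\eta=\rho^{-1}\nu+|X|e$ is a unit normal of the copy of $S$ in $\Gamma$, and
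\begin{equation}\label{id:bdry}
J(K^\top,\eta)=\phi|X|^2H_S .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\hat\nu$ by translation in $t$. Then $\cH=\Div_{\hat g}\hat\nu=\phi^{-1}\Div_g(\phi X)$, which is \eqref{id:H}.

Since $N$ is Einstein, the Codazzi equation shows that $J$ is divergence free. Since $K$ is Killing, the symmetric part of $DK^\top$ is $\omega A$. This gives \eqref{id:flux}.

From \eqref{nablae}, $\rho^{-1}=-\langle e,\hat\nu\rangle$ and $e^\top=e+\rho^{-1}\hat\nu$, we obtain
\[
e^\top(\rho^{-1})=|X|^2\lambda_X-A(e^\top,e^\top),\qquad \Div_\Gamma e^\top=\rho^{-1}(\cH-\lambda_X).
\]
Substituting into $J(K^\top,Dt)=|X|^2\cH-A(e^\top,e^\top)$ yields \eqref{id:mean}.

Along $S$ we have $K^\top=\phi|X|\eta$, and $J(\eta,\eta)$ is the trace of $A$ over $TS$. The slices are totally geodesic, so $A=|X|h_S$ on $TS$. This proves \eqref{id:bdry}.
\end{proof}

\begin{lemma}\label{lem:jacobi}
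Let $F^{ij}$ be a symmetric tensor on $\Gamma$ which commutes with $A$, and let $\hat R_{ij}=\hat R(e_i,\hat\nu,e_j,\hat\nu)$, where $\hat R$ is the curvature tensor of $N$ and $\{e_i\}$ is an orthonormal frame of $\Gamma$. Then
\[
F^{ij}D_iD_j\omega=-F^{ij}D_{K^\top}A_{ij}-\omega F^{ij}\big((A^2)_{ij}+\hat R_{ij}\big).
\]
\end{lemma}

\begin{proof}
The flow of $K=K^\top-\omega\hat\nu$ preserves the shape operator. The variation formula for the shape operator therefore gives
\[
0=\mathcal L_{K^\top}A+D^2\omega+\omega(A^2+\hat R).
\]
The endomorphisms $\mathcal L_{K^\top}A$ and $D_{K^\top}A$ differ by the commutator of $A$ and $DK^\top$. Its trace against $F$ vanishes.
\end{proof}

\section{Proof of the inequalities}\label{sec:ineq}
Fix a domain $\Omega$ and a number $R$ with $\overline\Omega\subset B_{R-2}$. Let $\cD=B_R\setminus\overline\Omega$ and let $d$ be the distance to $\Omega$. Fix a closed exterior collar of $\Sigma$ in $B_{R-2}$ on which $d$ is smooth, and a constant $C_0$ such that
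\begin{equation}\label{C0}
C_0\geq n+1+\big|\phi^{-1}\Div_g(\phi\nabla d)\big|\quad\text{on this collar.}
\end{equation}
Fix also a smooth non-decreasing function $\chi$ on $\R$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

Let $0<\delta<1/6$ be so small that the collar contains $\overline\cD\cap\{d\leq2\delta^2\}$, and put $L=1/\delta$. Choose a smooth function $\zeta:\overline\cD\to[0,C_0]$ with $\zeta=C_0$ where $d\leq\delta^2$ and $\zeta=0$ where $d\geq2\delta^2$. We consider the Dirichlet problem
\begin{equation}\label{pde}
\begin{gathered}
\cH=\frac{\chi(u)}{1+\delta}\sqrt{|A|^2+n(n-1)}-n\chi(-u)+\zeta|X|^2\quad\text{in }\cD,\\
u=-L\ \text{ on }\Sigma,\qquad u=L\ \text{ on }T_R.
\end{gathered}
\end{equation}
By the Gauss equation, $\Gamma$ has scalar curvature $\cH^2-|A|^2-n(n-1)$, which explains the first term on the right. The second term is needed only for Theorem \ref{thm:signed}. The third provides a barrier along $\Sigma$.

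\begin{lemma}\label{lem:exist}
Problem \eqref{pde} has a solution $u\in C^\infty(\overline\cD)$ with $|u|\leq L$.
\end{lemma}

For $|t|<L$ let $\Omega_t=\overline\Omega\cup\{u<t\}$ and $\Sigma_t=\{u=t\}$. If $t$ is a regular value of $u$, then $\Omega_t$ is a domain with boundary $\Sigma_t$. Choose regular values $t_0\in(1,2)$ and $t_1\in(L-1,L)$, and let $\Gamma'=\Gamma\cap\{t_0<t<t_1\}$. In this section, $C$ stands for constants which are independent of $\delta$. The inequalities follow from three estimates.

\begin{lemma}\label{lem:upper}
Let $E=\int_\Sigma\phi|X|^2H-n(n-1)V(\Omega)$. Then
\[
\int_{\Gamma'}\cH\leq(t_1-t_0)E+n^2\int_{t_0}^{t_1}V(\Omega_t)\,dt+C .
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
We have
\[
(1+4\delta)\int_{\Gamma'}\cH\geq2\pi(t_1-t_0)|\Pi(\Omega)|+n^2\int_{t_0}^{t_1}V(\Omega_t)\,dt .
\]
\end{lemma}

\begin{lemma}\label{lem:vertical}
If $\Omega$ is outward minimizing for $\cA$, then $\int_\Sigma\phi(1-|X|)\leq C\delta$.
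\end{lemma}

\begin{proof}[Proof of \eqref{main} and \eqref{signed}]
Combine Lemmas \ref{lem:upper} and \ref{lem:lower} and divide by $t_1-t_0\geq1/(2\delta)$. Since $V(\Omega_t)\leq V(B_R)$, we find
\[
2\pi|\Pi(\Omega)|\leq E+C\delta .
\]
As $|X|\leq1$, we always have $E\leq-Q_+(\Sigma)$. If $\Omega$ is outward minimizing for $\cA$, then Lemma \ref{lem:vertical} gives $E\leq-Q(\Sigma)+C\delta$. Now let $\delta\to0$.
\end{proof}

The rest of this section is devoted to Lemmas \ref{lem:upper}, \ref{lem:lower} and \ref{lem:vertical}.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Write $Z=\sqrt{|A|^2+n(n-1)}$, and consider first a point where $\zeta=0$. If $u\geq0$, then $0\leq\cH\leq Z$. If $u\leq0$, then $|\cH|\leq n$, and $|A|^2\geq\cH^2/n$. In both cases $\cH^2-|A|^2\leq n(n-1)$. At an arbitrary point we have $|\cH|\leq(1+\delta)^{-1}Z+n+C_0$, so $\cH^2\leq Z^2+C/\delta$ by Young's inequality. The support of $\zeta$ has volume at most $C\delta^2$.

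Let $t\in(t_0,t_1)$ be a regular value and integrate \eqref{id:flux} over the part of $\Gamma$ below height $t$. Since $u\geq-L$, formula \eqref{id:bdry} applies on $\Sigma$ as well as on $\Sigma_t$. Using $\omega\rho=\phi$, we get
\begin{align*}
\int_{\Sigma_t}J(K^\top,\eta)&=\int_\Sigma\phi|X|^2H+\int_{\Omega_t\setminus\Omega}\phi(\cH^2-|A|^2)\\
&\leq E+n(n-1)V(\Omega_t)+C\delta .
\end{align*}
On $\Sigma_t$ we have $\eta=Dt/|Dt|$. The coarea formula and $t_1-t_0\leq1/\delta$ then give
\begin{equation}\label{up1}
\int_{\Gamma'}J(K^\top,Dt)\leq(t_1-t_0)E+n(n-1)\int_{t_0}^{t_1}V(\Omega_t)\,dt+C .
\end{equation}
By the coarea formula in $M$ and \eqref{vol},
\begin{equation}\label{up2}
\int_{\Gamma'}\lambda_X=\int_{\{t_0<u<t_1\}}\langle\nabla u,\nabla\phi\rangle=n\int_{t_0}^{t_1}V(\Omega_t)\,dt .
\end{equation}
On $\{u>t_0\}$ we have $\cH>0$, and \eqref{id:H} gives
\[
\int_{\Sigma_{t_0}}\phi|X|+\int_{\{u>t_0\}}\phi\cH=\int_{T_R}\phi\langle X,\partial_s\rangle\leq C .
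\]
Now integrate \eqref{id:mean} over $\Gamma'$. The boundary term on $\Sigma_{t_1}$ has a favorable sign. Since $\rho\geq1$, $\phi\geq1$ and $|\lambda_X|\leq1$, we obtain
\begin{equation}\label{up3}
\int_{\Gamma'}\big(\cH-\lambda_X-J(K^\top,Dt)\big)\leq\int_{\Sigma_{t_0}}|X|+2\int_{\{u>t_0\}}(\cH+1)\,d\mathrm{vol}_g\leq C .
\end{equation}
The sum of \eqref{up1}, \eqref{up2} and \eqref{up3} is the assertion.
\end{proof}

For Lemma \ref{lem:lower} we need an inequality in the plane $P=(\R^2,ds^2+\phi'^2d\xi^2)$. Set
\[
\Phi_k(y)=\Big(k^2+\frac{(y-k)^2}{n-1}+n(n-1)\Big)^{1/2}.
\]
As a function of $y$, this is Lipschitz with constant $(n-1)^{-1/2}<3/4$.

\begin{lemma}\label{lem:curves}
Let $U\subset P$ be a domain and let $k$ be the geodesic curvature of $\partial U$ with respect to the outward normal. If $G$ is a continuous function on $\partial U$ with $G\geq\Phi_k(G)$, then
\[
\int_{\partial U}\phi^{n-1}G\geq2\pi+n^2\int_U\phi^{n-1}.
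\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
The manifold $N$ is a warped product with base $P$, flat fiber $T^{n-2}\times\R$ and warping function $\phi$. Hence the planes $P\times\{(\theta,t)\}$ are totally geodesic. Let $c\in[0,1]$ be the length of the component of $\hat\nu$ tangent to these planes. The Jacobian of the map $(\theta,t):\Gamma'\to T^{n-2}\times(t_0,t_1)$ is $c\,\phi^{1-n}$.

By Sard's theorem, almost every $(\theta,t)$ is a regular value of this map. For such a value, $U_{\theta,t}=\Omega_t\cap\Pi^{-1}(\theta)$ is either empty or a domain in $P$, and it is not empty if $\theta\in\Pi(\Omega)$. Its boundary is the preimage of $(\theta,t)$ in $\Gamma'$, and $c>0$ there. The outward normal is the component of $\hat\nu/c$ tangent to $P$. If $e_1$ is a unit tangent vector of $\partial U_{\theta,t}$, it follows that $A(e_1,e_1)=ck$. By the Cauchy-Schwarz inequality on $e_1^\perp$,
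\[
|A|^2\geq(ck)^2+\frac{(\cH-ck)^2}{n-1}.
\]
On $\Gamma'$, equation \eqref{pde} gives $(1+\delta)\cH\geq\sqrt{|A|^2+n(n-1)}$. Since $c\leq1$, the function $y=\cH/c$ satisfies $\Phi_k(y)\leq(1+\delta)y$. The Lipschitz bound gives
\[
\Phi_k\big((1+4\delta)y\big)\leq(1+\delta)y+3\delta y=(1+4\delta)y .
\]
So Lemma \ref{lem:curves} applies with $G=(1+4\delta)\cH/c$. By the coarea formula and $\cH>0$,
\begin{align*}
(1+4\delta)\int_{\Gamma'}\cH&\geq\int_{t_0}^{t_1}\int_{T^{n-2}}\Big(\int_{\partial U_{\theta,t}}\phi^{n-1}G\Big)d\theta\,dt\\
&\geq2\pi(t_1-t_0)|\Pi(\Omega)|+n^2\int_{t_0}^{t_1}\int_{T^{n-2}}\Big(\int_{U_{\theta,t}}\phi^{n-1}\Big)d\theta\,dt .
\end{align*}
By \eqref{metric}, the integral over $T^{n-2}$ in the last term is $V(\Omega_t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vertical}]
We have $\phi|\nabla u|(1-|X|)\leq\rho(1-|X|^2)\leq1$. By the coarea formula, some regular value $t\in(-L,-1)$ satisfies $\int_{\Sigma_t}\phi(1-|X|)\leq C\delta$. On $\{u<t\}$ the equation reads $\cH=-n+\zeta|X|^2$. Integrating \eqref{id:H} over this set gives
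\begin{align*}
\int_\Sigma\phi|X|&\geq\int_{\Sigma_t}\phi|X|+nV(\Omega_t\setminus\Omega)-C\delta^2\\
&\geq\cA(\Omega_t)-nV(\Omega)-C\delta\geq\int_\Sigma\phi-C\delta .\qedhere
\end{align*}
\end{proof}

\section{An inequality for curves}\label{sec:curves}
Here we prove Lemma \ref{lem:curves}. By \eqref{torus}, equality holds in it for the circles $s=\mathrm{const}$ with $G=G_0$. We calibrate these circles.

The outermost components of $\partial U$ bound disjoint discs whose union contains $U$. Since $G>0$, it is enough to treat the case where $U$ is a disc. Adding a small positive constant to $G$ makes the hypothesis strict, and then it survives a $C^2$-small perturbation of $\partial U$. We may therefore also assume that $\partial U$ avoids the origin.

\smallskip\noindent\emph{Step 1: linear lower bounds for $G$.} We claim that for every $a\in[0,1]$,
\begin{equation}\label{tangent}
G\geq ak+b(a),\qquad b(a)=\sqrt{n(1-a)\big(n+(n-2)a\big)}.
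\end{equation}
The hypothesis gives $G>|k|$, so $\mu=(G-k)/(n-1)$ is positive. Squaring the hypothesis gives $2k\mu+(n-2)\mu^2\geq n$. Thus
\[
G-ak=(1-a)k+(n-1)\mu\geq\frac{n(1-a)}{2\mu}+\frac{(n+(n-2)a)\mu}2\geq b(a).
\]

\smallskip\noindent\emph{Step 2: an integral identity.} Parametrize $\partial U$ by arclength in the positive direction, and let a dot denote the derivative. Write the outward normal as $\cos\alpha\,\partial_s+\sin\alpha\,\partial_\xi/\phi'$. Then
\[
\dot s=-\sin\alpha,\qquad\phi'\dot\xi=\cos\alpha,\qquad k=\dot\alpha+k_0\cos\alpha .
\]
The polar angle is $n\xi/2$, so the theorem of turning tangents gives $\int_{\partial U}(\dot\alpha+\frac n2\dot\xi)=2\pi$. The form $(\phi^n-1)d\xi$ is smooth on $P$, so Stokes' theorem gives $n\int_U\phi^{n-1}=\int_{\partial U}(\phi^n-1)\dot\xi$. Since $n(\phi^n-\frac12)/\phi'=\phi^{n-1}G_0$, we get
\[
2\pi+n^2\int_U\phi^{n-1}=\int_{\partial U}\big(\dot\alpha+\phi^{n-1}G_0\cos\alpha\big).
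\]
Let $w(s)$ be any smooth function on $(0,\infty)$. Subtracting the derivative of $w\sin\alpha$ from the last integrand, we arrive at
\begin{equation}\label{calib}
2\pi+n^2\int_U\phi^{n-1}=\int_{\partial U}\phi^{n-1}(ak+B),
\end{equation}
where
\[
a=\phi^{1-n}(1-w\cos\alpha),\qquad B=(G_0-ak_0)\cos\alpha+\phi^{1-n}w'\sin^2\alpha .
\]
By \eqref{tangent}, it suffices to find $w$ such that $0\leq a\leq1$ and $B\leq b(a)$ for all $s>0$ and all $\alpha$.

\smallskip\noindent\emph{Step 3: the choice of $w$.} Define
\[
\tau=\frac{n-2}n\lambda^2,\qquad a_0=\frac{1-\lambda^2}{1+\tau},\qquad b_0=\frac{2(n-1)\lambda}{1+\tau},\qquad w=1-\phi^{n-1}a_0 .
\]
Both $\tau$ and $a_0$ lie in $(0,1)$. From $k_0=n(1-\tau)/(2\lambda)$ and $\lambda'=\frac n2(1-\lambda^2)$, direct computation gives
\begin{equation}\label{algebra}
\begin{gathered}
1-a_0=\frac{\lambda b_0}n,\qquad n+(n-2)a_0=\frac{b_0}\lambda,\qquad k_0(1-a_0)=\frac{1-\tau}2b_0,\\
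G_0=a_0k_0+b_0,\qquad a_0'=-a_0b_0 .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{wprime}
\phi^{1-n}w'=a_0\big(b_0-(n-1)\lambda\big)=\frac{1-\tau}2a_0b_0\leq\frac{b_0}2 .
\end{equation}
Since $\phi^{1-n}=(1-\lambda^2)^{(n-1)/n}$, Bernoulli's inequality gives
\[
a_0\leq\phi^{1-n}\leq1-\frac{n-1}n\lambda^2\leq1-\frac{1-a_0}2 .
\]
Put $x=1-\cos\alpha\in[0,2]$. Then $a=a_0+(\phi^{1-n}-a_0)x$, and we may write
\begin{equation}\label{y}
a=a_0+(1-a_0)y\quad\text{with}\quad0\leq y\leq\frac x2\leq1 .
\end{equation}
Hence $0\leq a\leq1$. By \eqref{algebra} and \eqref{wprime},
\[
\frac B{b_0}\leq\Big(1-\frac{1-\tau}2y\Big)(1-x)+\frac{x(2-x)}2=1-\frac{1-\tau}2y+\frac{1-\tau}2xy-\frac{x^2}2 .
\]
By \eqref{algebra} and $\sqrt{1+\tau y}+\sqrt{1-y}\geq1$,
\begin{align*}
\frac{b(a)}{b_0}=\sqrt{(1-y)(1+\tau y)}&=1-\frac{1-\tau}2y-\frac12\Big(\sqrt{1+\tau y}-\sqrt{1-y}\Big)^2\\
&\geq1-\frac{1-\tau}2y-\frac{(1+\tau)^2}2y^2 .
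\end{align*}
Subtracting and using \eqref{y}, we conclude that
\[
\frac{b(a)-B}{b_0}\geq\frac{x^2}2\Big(1-\frac{1-\tau}2-\frac{(1+\tau)^2}4\Big)=\frac{1-\tau^2}8x^2\geq0 .
\]
This proves Lemma \ref{lem:curves}.\qed

\section{The Dirichlet problem}\label{sec:pde}
We prove Lemma \ref{lem:exist} by the continuity method. In this section $\delta$ is fixed, and constants may depend on it. Put $\kappa=(1+\delta)^{-1}$ and $Z=\sqrt{|A|^2+n(n-1)}$, and write the equation as
\[
\cF(x,u,\nabla u,\nabla^2u):=\cH-\kappa\chi(u)Z+n\chi(-u)-\zeta|X|^2=0 .
\]
The tensor $A$ is the restriction of $\omega\hat\nabla^2(u-t)$ to $T\Gamma$. It is affine and increasing in $\nabla^2u$, and independent of the value of $u$. So $\cF$ is smooth, concave in $\nabla^2u$, and satisfies $\cF_u\leq0$. In an orthonormal frame of $\Gamma$,
\begin{equation}\label{elliptic}
F^{ij}:=\frac{\partial\cF}{\partial A_{ij}}=\delta_{ij}-\kappa\chi(u)\frac{A_{ij}}Z,\qquad(1-\kappa)I\leq F\leq2I .
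\end{equation}
For $\sigma\in[0,1]$, consider the problem
\begin{equation}\label{pdesigma}
\cF=0\ \text{ in }\cD,\qquad u=-\sigma L\ \text{ on }\Sigma,\qquad u=\sigma L\ \text{ on }T_R .
\end{equation}
In the next two lemmas, $u\in C^\infty(\overline\cD)$ solves \eqref{pdesigma}, and $C$ is independent of $u$ and $\sigma$.

\begin{lemma}\label{lem:C0}
We have $|u|\leq\sigma L$ in $\cD$ and $|\nabla u|\leq C$ on $\partial\cD$.
\end{lemma}

\begin{proof}
At an interior maximum we have $X=0$ and $\cH\leq0$, which contradicts the equation if $u>0$ there. In the same way there is no negative interior minimum. This proves the first bound.

Let $f$ be a smooth function with $|\nabla f|=1$ on a compact region of $M$. The graph of $\Lambda f+\mathrm{const}$ is a level set of $f-t/\Lambda$. As $\Lambda\to\infty$, we have $|X|\to1$, and the principal curvatures of this graph converge uniformly to those of the cylinders $\{f=\mathrm{const}\}\times\R$. These cylinders have mean curvature $\phi^{-1}\Div_g(\phi\nabla f)$.

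Take $\overline u=-\sigma L+\Lambda d$ on $\overline\cD\cap\{d\leq\delta^2\}$, where $\zeta=C_0$. By \eqref{C0}, for a large $\Lambda\geq2L/\delta^2$ we have $\cF(x,z,\nabla\overline u,\nabla^2\overline u)<0$ for all $z\in\R$. By ellipticity, $u-\overline u$ has no interior maximum in this region. Hence $-\sigma L\leq u\leq\overline u$ there.

Take $\underline u=\sigma L-\Lambda(R-s)$ on $\{R-1\leq s\leq R\}$, where $\zeta=0$. By \eqref{torus}, the cylinders over coordinate tori satisfy $\cH=Z=G_0$. Since $\kappa<1$, for a large $\Lambda\geq2L$ we have $\cF(x,z,\nabla\underline u,\nabla^2\underline u)>0$ for all $z\in\R$. Hence $\underline u\leq u\leq\sigma L$ in this region. The two barriers bound $\nabla u$ on $\partial\cD$.
\end{proof}

\begin{lemma}\label{lem:C1}
We have $|\nabla u|\leq C$ in $\cD$.
\end{lemma}

\begin{proof}
We use a maximum principle argument of the type introduced by Korevaar \cite{Korevaar}. Differentiate the equation along $K^\top$. Since $\cF_u\leq0$ and $K^\top(t)=|X|^2\geq0$,
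\[
F^{ij}D_{K^\top}A_{ij}\geq K^\top(\zeta|X|^2)=K^\top\big(\zeta-\zeta\phi^{-2}\omega^2\big)\geq-C\omega-C|D\omega| .
\]
In the last step we used that $K^\top(f)=\omega X(f)$ for functions $f$ on $M$. Lemma \ref{lem:jacobi} and \eqref{elliptic} now give
\begin{equation}\label{omega}
F^{ij}D_iD_j\omega\leq C\omega+C|D\omega| .
\end{equation}
By the equation,
\[
F^{ij}A_{ij}=\kappa\chi(u)\frac{n(n-1)}Z-n\chi(-u)+\zeta|X|^2
\]
is bounded. Therefore $F^{ij}D_iD_jt=F^{ij}\hat\nabla^2t(e_i,e_j)-\hat\nu(t)F^{ij}A_{ij}$ is bounded too.

Let $\Lambda>0$, and consider a point where $\log\omega+\Lambda t$ attains its minimum over $\Gamma$. If the point is interior, then $D\omega=-\Lambda\omega Dt$ there, and \eqref{elliptic} and \eqref{omega} give
\[
0\leq F^{ij}D_iD_j(\log\omega+\Lambda t)\leq C(1+\Lambda)-(1-\kappa)\Lambda^2\phi^{-2}|X|^2,
\]
with $C$ independent of $\Lambda$. For a fixed large $\Lambda$, this forces $|X|^2\leq3/4$, so that $\omega\geq1/2$ at this point. If the point is on the boundary, then $\omega$ is bounded from below there by Lemma \ref{lem:C0}. Since $|t|\leq L$ on $\Gamma$, we conclude that $\omega=\phi/\rho$ has a uniform positive lower bound.
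\end{proof}

We also use the global Evans-Krylov estimate under natural structure conditions, due to Krylov \cite{Krylov} and Trudinger \cite{Trudinger}; see also \cite[Chapter 7]{ChenWu}. Let $\cF(y,r)$ be smooth, where $y=(x,z,p)$, the point $x$ lies in the closure of a bounded smooth domain of $\R^n$, and $r$ is a symmetric matrix. Suppose that $\cF$ is concave in $r$, and that for $y$ in any bounded set there is a constant $C$ such that for all $r$,
\begin{equation}\label{structure}
C^{-1}I\leq\cF_r\leq CI,\qquad|\cF|+|\cF_y|+|\cF_{yy}|\leq C(1+|r|),\qquad|\cF_{yr}|\leq C .
\end{equation}
Then a family of smooth solutions of $\cF=0$ which is bounded in $C^1$, and whose boundary values are bounded in $C^4$, is bounded in $C^{2,\beta}$ up to the boundary for some $\beta\in(0,1)$.

\begin{proof}[Proof of Lemma \ref{lem:exist}]
The manifold $M$ is diffeomorphic to an open subset of $\R^n$, so we may use global coordinates. The operator $\cF$ is the sum of a function affine in $r$ and of $-\kappa\chi(z)Z$. Here $Z$ is the length of a vector which is smooth in $y$ and affine in $r$, and $Z$ is comparable to $1+|r|$ for bounded $y$. Together with \eqref{elliptic}, this gives \eqref{structure}.

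Consider the set of $\sigma\in[0,1]$ for which \eqref{pdesigma} has a smooth solution. It contains $0$, with $u\equiv0$. By Schauder theory, $C^{2,\beta}$ solutions are smooth up to the boundary. The set is open by the implicit function theorem, because $\cF_u\leq0$ makes the linearized Dirichlet problem invertible. It is closed by Lemmas \ref{lem:C0} and \ref{lem:C1} and the estimate just quoted. So it contains $1$.
\end{proof}

\section{The case of equality}\label{sec:equality}
Suppose that equality holds in Theorem \ref{thm:main} or in Theorem \ref{thm:signed}. Let $r=\max_\Sigma s$, so that $\Omega\subset B_r$, and let $x_0\in\Sigma\cap T_r$. In a coordinate box around $x_0$ we have $\Omega=\{s<v(\xi,\theta)\}$, where $v\leq r$ with equality at $x_0$. At $x_0$ we have $\nu=\partial_s$ and $h\geq h_{T_r}>0$. Choose a small neighborhood $O$ of $x_0$ in $\Sigma$, compactly contained in the box, on which $h>0$ and $\partial_\nu\phi>0$. Define
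\[
\mathcal S=H^2-|h|^2+2H\partial_\nu\log\phi-n(n-1).
\]
By \eqref{torus}, $\mathcal S$ vanishes on coordinate tori.

\begin{lemma}\label{lem:EL}
We have $\mathcal S\leq0$ on $O$.
\end{lemma}

\begin{proof}
Let $p\geq0$ be smooth with compact support in $O$. For small $\varepsilon>0$, move $\Sigma$ along its inward normal geodesics by the distance $\varepsilon p$. This gives a domain $\Omega^\varepsilon\subset\Omega$ with boundary $\Sigma^\varepsilon$. Since $\partial_s$ is transverse to $O$, we have $\Pi(\Omega^\varepsilon)=\Pi(\Omega)$. We claim that
\begin{equation}\label{compare}
Q(\Sigma^\varepsilon)\leq Q(\Sigma).
\end{equation}
In the setting of Theorem \ref{thm:main}, this follows from \eqref{main} for $\Omega^\varepsilon$, because $Q_+-Q$ does not change under the deformation.

In the setting of Theorem \ref{thm:signed}, it follows from \eqref{signed} once we know that $\Omega^\varepsilon$ is outward minimizing for $\cA$. Let $Y$ be a smooth vector field with $|Y|\leq1$ which equals the gradient of the signed distance to $\Sigma^\varepsilon$ in a fixed neighborhood of $\Sigma$. Since $H+\partial_\nu\log\phi>0$ on $O$, we have $\Div_g(\phi Y)>0$ on $\Omega\setminus\Omega^\varepsilon$ for small $\varepsilon$. If $U\supset\Omega^\varepsilon$ is bounded and of finite perimeter, then
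\[
\int_{\partial^*(U\cap\Omega)}\phi\geq\int_{U\cap\Omega}\Div_g(\phi Y)\geq\int_{\Omega^\varepsilon}\Div_g(\phi Y)=\int_{\Sigma^\varepsilon}\phi .
\]
By the submodularity of the weighted perimeter,
\[
\cA(U)\geq\cA(U\cap\Omega)+\cA(U\cup\Omega)-\cA(\Omega)\geq\cA(U\cap\Omega)\geq\cA(\Omega^\varepsilon).
\]
This proves \eqref{compare} in both cases.

At $\varepsilon=0$ we have $\partial_\varepsilon H=\Delta_\Sigma p+(|h|^2+\Ric_g(\nu,\nu))p$. Also, \eqref{static} gives $\Delta_\Sigma\phi=-\phi\Ric_g(\nu,\nu)-H\partial_\nu\phi$. After an integration by parts,
\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}Q(\Sigma^\varepsilon)=\int_\Sigma p\,\phi\,\mathcal S .
\]
This is non-positive by \eqref{compare}, and $p\geq0$ was arbitrary.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:main} and \ref{thm:signed}]
Regard $\mathcal S$ as a second order operator acting on the height function, and let $\gamma$ be the induced metric. Then
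\[
\frac{\partial\mathcal S}{\partial v_{ab}}=-2\langle\nu,\partial_s\rangle\big((H+\partial_\nu\log\phi)\gamma^{ab}-h^{ab}\big),
\]
which is negative definite when $h>0$ and $\partial_\nu\phi>0$. These two conditions hold at $x_0$, and hence near $x_0$, for all the graphs $s=(1-\sigma)r+\sigma v$ with $\sigma\in[0,1]$. By Lemma \ref{lem:EL}, the function $f=r-v\geq0$ therefore satisfies
\[
\alpha^{ab}f_{ab}+\beta^af_a+cf=\mathcal S[v]-\mathcal S[r]\leq0
\]
near $x_0$, with smooth coefficients and $\alpha^{ab}$ positive definite. As $f$ vanishes at $x_0$, the strong maximum principle gives $f\equiv0$ near $x_0$. So $\Sigma\cap T_r$ is open and closed in $T_r$, and $T_r$ is a component of $\Sigma$.

It remains to show that $W=B_r\setminus\overline\Omega$, whose boundary is $\Sigma\setminus T_r$, is empty. In the setting of Theorem \ref{thm:main},
\[
Q(T_r)\leq-2\pi|\Pi(\Omega)|=Q_+(\Sigma)\leq Q(T_r)-n(n-1)V(W),
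\]
so $W=\emptyset$. In the setting of Theorem \ref{thm:signed}, the inequality $\cA(\Omega)\leq\cA(B_r)$ and \eqref{vol} give
\[
\int_{\partial W}\phi\leq nV(W)\leq\int_{\partial W}|\nabla\phi| .
\]
Since $|\nabla\phi|<\phi$, again $W=\emptyset$. Hence $\Sigma=T_r$. The converse was checked in Section \ref{sec:graphs}.
\end{proof}

\appendix
\section{The curvature hypotheses}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:AH}]
Case (a) is immediate from Theorem \ref{thm:main}. In case (b), the unit normal of the foliation satisfies $\Div_g(\phi\nu)\geq-n\phi$. For a bounded set $U\supset\Omega$ of finite perimeter, it follows that
\[
\int_{\partial^*U}\phi-\int_\Sigma\phi\geq\int_{U\setminus\Omega}\Div_g(\phi\nu)\geq-nV(U\setminus\Omega).
\]
So $\Omega$ is outward minimizing for $\cA$, and Theorem \ref{thm:signed} applies.

Now assume (I) or (II). Alaee and Hung show that the outward unit normal flow of $\Sigma$ in the respective conformal metric exists for all time, remains graphical, tends to infinity, and keeps the second fundamental form in that metric non-negative. See Lemmas 3.2, 3.3, 4.2 and 4.3 and the proofs of Lemmas 3.6 and 4.6 in \cite{AH}. The flow thus foliates $M\setminus\Omega$.

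In case (I), the principal curvatures of the leaves with respect to $g$ are at least $-\partial_\nu\log\phi$. Hence $H+\partial_\nu\log\phi\geq-\partial_\nu\log\phi\geq-1$.

In case (II), the leaves are invariant under $\partial_\xi$, so one principal curvature equals $\partial_\nu\log\phi'$. The other two are at least $-\partial_\nu\log(\phi\phi')$. Since $\phi^4>2$ on the leaves, we have $\lambda^2>1/2$, and
\[
H+\partial_\nu\log\phi\geq-\partial_\nu\log(\phi\phi')\geq-(\lambda+k_0)=-\frac2\lambda>-4 .
\]
So (b) holds in both cases.
\end{proof}

The following example is of the same nature as the Euclidean ones in \cite{DHMT}.

\begin{lemma}\label{lem:dents}
For every $n\geq3$ and $r>0$, there are smooth graphs converging uniformly to $T_r$ along which $Q\to+\infty$.
\end{lemma}

\begin{proof}
Let $f:[0,\infty)\to[-1,0]$ be smooth and non-decreasing, equal to $-1$ near $0$ and to $0$ on $[1,\infty)$. With respect to the upward normal, the Euclidean graph of $f(|y|)$ over $\R^{n-1}$ has total mean curvature
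\begin{multline*}
-\int_{\R^{n-1}}\Big(\frac{f''}{1+f'^2}+\frac{(n-2)f'}{|y|}\Big)dy\\
=(n-2)|\mathbb S^{n-2}|\int_0^\infty\big(\arctan f'(z)-f'(z)\big)z^{n-3}dz=:-c<0 .
\end{multline*}
Let $y$ be local Euclidean coordinates on the flat torus $T_r$. By scaling, replacing a ball of radius $\varepsilon$ in $T_r$ by the dent $s=r+\varepsilon f(|y|/\varepsilon)$ increases $Q$ by $c\,\phi(r)\varepsilon^{n-2}+O(\varepsilon^{n-1})$. By symmetry, this change does not depend on the position of the dent. There is room for a number of disjoint dents comparable to $\varepsilon^{1-n}$. Together they increase $Q$ by an amount comparable to $\varepsilon^{-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} A. Alaee and P.-K. Hung, \textit{A Minkowski inequality for Horowitz-Myers geon}, arXiv:2103.07421 (2021).

\bibitem{BH1} S. Brendle and P.-K. Hung, \textit{Systolic inequalities and the Horowitz-Myers conjecture}, arXiv:2406.04283 (2024).

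\bibitem{BH2} S. Brendle and P.-K. Hung, \textit{The rigidity statement in the Horowitz-Myers conjecture}, arXiv:2504.16812 (2025).

\bibitem{BHW} S. Brendle, P.-K. Hung, and M.-T. Wang, \textit{A Minkowski inequality for hypersurfaces in the Anti-de Sitter-Schwarzschild manifold}, Comm. Pure Appl. Math., \textbf{69} (2016), 124--144.

\bibitem{ChenWu} Y.-Z. Chen and L.-C. Wu, \textit{Second order elliptic equations and elliptic systems}, Transl. Math. Monogr. \textbf{174}, Amer. Math. Soc., 1998.

\bibitem{DGS} M. Dahl, R. Gicquaud, and A. Sakovich, \textit{Penrose type inequalities for asymptotically hyperbolic graphs}, Ann. Henri Poincar\'e, \textbf{14} (2013), 1135--1168.

\bibitem{DHMT} J. Dalphin, A. Henrot, S. Masnou, and T. Takahashi, \textit{On the minimization of total mean curvature}, J. Geom. Anal., \textbf{26} (2016), 2729--2750.

\bibitem{dLG} L. L. de Lima and F. Gir\~ao, \textit{The ADM mass of asymptotically flat hypersurfaces}, Trans. Amer. Math. Soc., \textbf{367} (2015), 6247--6266.

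\bibitem{FM} M. Fogagnolo and L. Mazzieri, \textit{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586 (2026).

\bibitem{GuanLi} P. Guan and J. Li, \textit{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math., \textbf{221} (2009), 1725--1732.

\bibitem{Harvie} B. Harvie, \textit{On weak inverse mean curvature flow and Minkowski-type inequalities in hyperbolic space}, arXiv:2404.08410 (2024).

\bibitem{HM} G. T. Horowitz and R. C. Myers, \textit{The AdS/CFT correspondence and a new positive energy conjecture for general relativity}, Phys. Rev. D, \textbf{59} (1999), 026005.

\bibitem{HI} G. Huisken and T. Ilmanen, \textit{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom., \textbf{59} (2001), 353--437.

\bibitem{Korevaar} N. Korevaar, \textit{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math., \textbf{45}, Part 2 (1986), 81--89.

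\bibitem{Krylov} N. V. Krylov, \textit{Boundedly nonhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat., \textbf{47} (1983), 75--108.

\bibitem{Lam} M.-K. G. Lam, \textit{The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256 (2010).

\bibitem{LiLi} J. Li and X. Li, \textit{Minkowski inequality for surfaces}, arXiv:2612.06212 (2026).

\bibitem{McC} S. McCormick, \textit{On a Minkowski-like inequality for asymptotically flat static manifolds}, Proc. Amer. Math. Soc., \textbf{146} (2018), 4039--4046.

\bibitem{Miura} T. Miura, \textit{Topping's diameter conjecture for immersed surfaces}, arXiv:2611.01589 (2026).

\bibitem{Reilly} R. C. Reilly, \textit{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom., \textbf{8} (1973), 465--477.

\bibitem{Topping} P. M. Topping, \textit{Sharp diameter estimates via integral geometry}, arXiv:2610.34367 (2026).

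\bibitem{Trudinger} N. S. Trudinger, \textit{Fully nonlinear, uniformly elliptic equations under natural structure conditions}, Trans. Amer. Math. Soc., \textbf{278} (1983), 751--769.

\bibitem{Wei} Y. Wei, \textit{On the Minkowski-type inequality for outward minimizing hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential Equations, \textbf{57} (2018), 46.

\bibitem{XH} D. Xia and P.-K. Hung, \textit{A Minkowski-type inequality in the AdS-Melvin space}, arXiv:2111.10287 (2021).
\end{thebibliography}
\end{document}
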